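\documentclass[onecolumn,aps,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\km}{k_{\rm max}}

\begin{document}

\title{A convergent formalism for gravitational collapse with quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collapse of a quantum scalar field has been simulated by evolving finitely many mode functions alongside Pauli-Villars fields, with no bound on the error relative to the renormalized theory. We construct a version of this formalism that provably converges. With explicit weights on a geometric tower of regulator masses, a finite mode sum is exactly conserved, needs no counterterms, and approaches the renormalized stress-energy tensor faster than any power of the number of modes. No symmetry of the 4D spacetime is assumed. Coupling this sum to gravity gives second order equations that preserve the constraints exactly. For small $\hbar$ they have a solution throughout a given compact domain of classical collapse, which may contain trapped surfaces, and they reproduce semiclassical gravity to any prescribed order in $\hbar$.
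\end{abstract}

\maketitle

{\bf Introduction~}
A massless scalar field is the standard testing ground for black hole formation. Its classical collapse is well understood in spherical symmetry, through the theorems of Christodoulou \cite{Chr} and the numerical work of Choptuik \cite{Chop}.

Much less is under control once the field is quantized \cite{Haw}, because the source is then a renormalized stress-energy tensor on a spacetime that is not known in advance. The established mode-sum methods for this tensor exploit a symmetry of a given background \cite{LO,TBO}; see \cite{dRM} for a recent analytic approach. Berczi, Saffin and Zhou \cite{BSZ1,BSZ2} instead evolved the metric together with a coherent field, a finite set of quantum modes and five Pauli-Villars fields \cite{PV}, and so simulated spherical collapse with backreaction. A formulation with only the spherical modes appeared in \cite{GHV}. The five-field scheme was developed further in \cite{Sph}, where counterterms for the cosmological constant and the Planck mass were computed analytically. Recently Guenther, Hoelbling, Mutzel and Varnhorst \cite{GHMV} designed a ``log-polynomial'' regulator that also cancels the logarithmic divergences, and applied it without backreaction. These works assess convergence numerically. To our knowledge, no error bound relates any such finite system to renormalized semiclassical gravity.

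In this letter we give a finite system for which such a bound can be proved. We keep the coherent state and the mode evolution of \cite{BSZ1}, and change the regulator, the momentum sum and the preparation of the initial modes. Our first result is that the mode sum converges to the renormalized tensor faster than any power of the number of modes. Our second is that the coupled evolution survives through the collapse and computes the backreaction to any order in $\hbar$. Both hold in full 4D, the extension proposed in \cite{BSZ1}. The results are analytic, and no simulations are reported.

{\bf Classical collapse~}
We set $M_P=1$ and measure lengths in units of the size of the collapsing configuration, so that $\hbar$ is a small pure number. The coordinates are $x=(t,\mathbf y)$, with $r=|\mathbf y|$. Let $(g_0,\phi_0)$ be any smooth solution of
\begin{equation}
G_{\mu\nu}=T_{\mu\nu}[\phi]\equiv\partial_\mu\phi\,\partial_\nu\phi-\tfrac12 g_{\mu\nu}(\partial\phi)^2,\qquad \Box\phi=0
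\end{equation}
in a neighbourhood of the truncated cone
\begin{equation}
\D=\{0\le t\le t_1,\ r\le R-vt\},\qquad R>vt_1 .
\end{equation}
The slices of constant $t$ are spacelike, and $v$ exceeds the radial coordinate speed of light. The lateral boundary is then spacelike, and $\D$ is determined by its base $B$. Neither $\D$ nor the solution has to be small.

For nearby metrics we impose the generalized harmonic gauge $\Box_g x^\mu=F^\mu(x)$, where $F^\mu=\Box_{g_0}x^\mu$ is a fixed function. The Einstein equations then reduce to quasilinear wave equations. If the source is conserved, and the constraints and gauge condition hold on $B$, a solution of the reduced equations solves the full equations on $\D$ \cite{CB}.

A quantum source changes the constraints, so we need a rule for adjusting the initial data. We leave the lapse, the shift, $\phi$ and $\partial_t\phi$ at their classical values on $B$, and fix the time derivatives of the lapse and shift by the gauge condition. For the spatial metric $\gamma$ and for $\pi_{ij}=K_{ij}-\gamma_{ij}K$ we use an ansatz of the type introduced in \cite{CS},
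\begin{equation}\label{data}
\gamma=(1+f)\gamma_0,\qquad \pi=\pi_0+\mathcal L_X\gamma_0-({\rm div}X)\gamma_0 .
\end{equation}
Let $\mathcal C(f,X)$ denote the classical Hamiltonian and momentum constraints. Up to nonzero constant factors, their linearization $L$ at $f=X=0$ is the Laplacian of $\gamma_0$ acting on each unknown, plus terms of lower order.

The operator $L$ has a linear right inverse $Q:H^{s-2}(B)\to H^s(B)$, bounded for all $s\geq 2$. To construct it, extend the source to a slightly larger ball $B'$. The Dirichlet problem on $B'$ is solvable when the source is orthogonal to finitely many smooth solutions of the adjoint problem. By unique continuation \cite{Aro}, these solutions remain linearly independent on $B'\setminus B$. Orthogonality can therefore be arranged by adding smooth functions supported there, which does not affect $B$. From now on the initial data are parametrized by $(f,X)=Qh$, so that
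\begin{equation}\label{con}
\mathcal C(Qh)=h+O(h^2).
\end{equation}

{\bf Quantization~}
Fix $t_0<0$. We call a smooth metric on $\mathbb R^4$ {\it admissible} if its slices are spacelike and it equals the Minkowski metric outside a compact subset of $\{t>t_0\}$. A family of such metrics is {\it bounded} if it has a common compact set, is bounded in every $C^s$, and has uniformly positive lapse and spatial metric. Any compact piece of an evolution can be given a flat past in this way, by interpolating the lapse, shift and spatial metric \cite{FNW}.

For a field of squared mass $\lambda\ge0$, let $u^\lambda_{klm}$ be the solution of $(\Box-\lambda)u=0$ that for $t\le t_0$ equals
\begin{equation}\label{modes}
\frac{k}{\sqrt{\pi\omega}}\,e^{-i\omega(t-t_0)}j_l(kr)Y_{lm},\qquad \omega=\sqrt{k^2+\lambda},
\end{equation}
with real spherical harmonics. With $\hbar$ factored out, the symmetric two-point function of the corresponding vacuum is
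\begin{equation}
W_\lambda(x,x')={\rm Re}\int_0^\infty\!dk\sum_{l,m}u^\lambda_{klm}(x)\,u^\lambda_{klm}(x')^* .
\end{equation}
This vacuum is a Hadamard state \cite{FSW}. Write
\begin{equation}
\T_\lambda[W]_{\mu\nu}=\Big[\partial_\mu\partial'_\nu W-\tfrac12g_{\mu\nu}\big(g^{\alpha\beta}\partial_\alpha\partial'_\beta W+\lambda W\big)\Big]_{x'=x}.
\end{equation}
The conserved, point-split stress-energy tensor is \cite{Wald,DF}
\begin{equation}\label{TH}
T^H_\lambda=\T_\lambda[W_\lambda-H_\lambda]+\frac{v_1(x,x)}{4\pi^2}\,g,\qquad
H_\lambda=\frac1{8\pi^2}\Big[\frac{a_0}{\sigma}+\sum_{n=0}^3v_n\sigma^n\log|\sigma|\Big].
\end{equation}
Here $\sigma$ is half the squared geodesic distance, $a_0$ is the square root of the Van Vleck determinant, and the Hadamard coefficient $v_n$ is a polynomial of degree $n+1$ in $\lambda$.

For large mass this tensor has the DeWitt-Schwinger expansion \cite{DW}
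\begin{equation}\label{DS}
T^H_\lambda=\sum_{j=1-p}^{2}A_j\lambda^j+\sum_{j=0}^2B_j\lambda^j\log\lambda+O(\lambda^{-p})
\end{equation}
for every $p\ge1$, where $A_j$ and $B_j$ are conserved local curvature tensors of dimension $4-2j$. We derive it below, with the uniform remainder that we need. The renormalized tensor of the massless field, in the DeWitt-Schwinger prescription with any fixed scale $\mu>0$, is
\begin{equation}\label{Tren}
T^{\rm ren}[g]=T^H_0-A_0-B_0\log\mu^2 .
\end{equation}
If $g$ depends smoothly on finitely many parameters, with a common compact set, then $T^{\rm ren}$ is jointly smooth in these parameters and $x$ \cite{HW}. This too follows from the derivation below.

As in \cite{BSZ1}, the physical state is a coherent displacement of the vacuum, with $\langle\hat\Phi\rangle=\phi$. Its stress-energy tensor is $T[\phi]+\hbar T^{\rm ren}$. To specify the state for a metric $g$ known only on $\D$, we fix an admissible $g_*$ that equals $g_0$ on $\D$, and set
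\begin{equation}\label{ext}
\hat g=g_*+E(g-g_0).
\end{equation}
Here $E$ is a linear extension operator from $\D$ to functions supported in a compact subset of $\{t>t_0\}$, bounded on every $C^s$ \cite{Stein}. For $g$ near $g_0$, the metric $\hat g$ is admissible and equals $g$ on $\D$. The semiclassical equations are
\begin{equation}\label{SEE}
G_{\mu\nu}=T_{\mu\nu}[\phi]+\hbar\,T^{\rm ren}_{\mu\nu}[\hat g],\qquad\Box\phi=0 .
\end{equation}

The physical solutions of \eqref{SEE} are usually taken to be those that are perturbative in $\hbar$ \cite{FW,JKMS}. With our gauge and data there is a unique such formal series,
\begin{equation}\label{series}
g=\sum_{j\ge0}\hbar^jg_j,\qquad\phi=\sum_{j\ge0}\hbar^j\phi_j,\qquad h=\sum_{j\ge1}\hbar^jh_j .
\end{equation}
Indeed, the coefficient of $\hbar^j$ in the quantum source involves only $g_0,\dots,g_{j-1}$. Equation \eqref{con} then gives $h_j$ explicitly, and $(g_j,\phi_j)$ solve linear wave equations on $\D$ with smooth data. Conservation of the source propagates the gauge condition order by order. The series \eqref{series} is what the finite system has to compute.

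{\bf Numerical setup~}
The scheme has a single resolution parameter, an integer $N\ge256$. From it we define
\begin{equation}
M=N^{1/4},\qquad \km=M^3,\qquad I=\lfloor\log_2M\rfloor .
\end{equation}
The physical field, labelled $i=*$, has squared mass $\lambda_*=0$ and weight $c_*=1$. There are $2I+4$ regulator fields, with squared masses $\lambda_i=2^iM^2$ for $-I\le i\le I+3$. These lie between $M$ and $8M^3$. Their weights are the coefficients of the Laurent polynomial
\begin{equation}\label{P}
P(z)=\sum_{i=-I}^{I+3}c_iz^i=-\big[1+\beta(z-1)\big]\frac{\Theta(z)}{\Theta(1)},
\end{equation}
where
\begin{equation}
\Theta(z)=\Big(1-\frac z2\Big)\Big(1-\frac z4\Big)\prod_{j=1}^I\Big(1-\frac z{2^j}\Big)\Big(1-\frac1{2^jz}\Big),\qquad
\beta=\frac43-\log_2\frac{M^2}{\mu^2}.
\end{equation}
Thus $P$ vanishes at $z=2^j$ for $1\le|j|\le I$, with double zeros at $z=2$ and $z=4$. Also $P(1)=-1$, and $P'(1)=\log_2(M^2/\mu^2)$ because $\Theta'(1)/\Theta(1)=-4/3$. With a prime denoting the sum over regulators only, these properties read
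\begin{align}
{\sum}'c_i&=-1, & {\sum}'c_i\lambda_i^j&=0\quad(1\le|j|\le I),\label{rule1}\\
{\sum}'c_i\log\lambda_i&=-\log\mu^2, & {\sum}'c_i\lambda_i^j\log\lambda_i&=0\quad(j=1,2).\label{rule2}
\end{align}

The weights stay under control as the tower grows. To see this, replace each coefficient in each factor of \eqref{P} by its modulus and set $z=2^j$. The resulting product converges as $I\to\infty$, and $\Theta(1)$ stays away from zero. Hence, for each fixed integer $j$,
\begin{equation}\label{wbound}
{\sum}'|c_i|\lambda_i^j\le C_j\,M^{2j}\log M .
\end{equation}

Logarithmic conditions on the regulators were introduced for collapse in \cite{GHMV}, and infinite Pauli-Villars towers go back to \cite{FS}. The rules with negative $j$ are a Richardson extrapolation in the regulator mass. Without them, \eqref{DS} leaves a power-law error. For example, the five regulators of \cite{Sph} have $\lambda_i/M_{\rm PV}^2=1,3,1,3,4$ with alternating signs, and leave the term $-19A_{-1}/(12M_{\rm PV}^2)$.

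For the momentum integral we use the $N$ Gauss-Legendre nodes $k_a$ and weights $w_a>0$ on $[0,\km]$, and we keep $l\le N$. The finite mode sum is
\begin{equation}\label{TN}
T^N=\sum_ic_i\sum_{a=1}^Nw_a\sum_{l\le N}\sum_m\T_{\lambda_i}\!\Big[{\rm Re}\;u^{\lambda_i}_{k_alm}(x)\,u^{\lambda_i}_{k_alm}(x')^*\Big],
\end{equation}
where $i$ includes the physical field. Nothing is subtracted. Each term is the stress-energy tensor of a classical Klein-Gordon field, so $T^N$ is exactly conserved. The coupled system is
\begin{equation}\label{finite}
G_{\mu\nu}=T_{\mu\nu}[\phi]+\hbar\,T^N_{\mu\nu},\qquad\Box\phi=0,\qquad(\Box-\lambda_i)u^{\lambda_i}_{k_alm}=0 .
\end{equation}
It is of second order and has no cosmological constant or shifted Planck mass.

Minkowski modes placed directly on a curved initial slice, as in \cite{BSZ1,Sph}, need not define a Hadamard state. We prepare the modes in the flat past instead. Starting from $g^{[0]}=g_0$, the $n$th {\it pass} consists of three steps.
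\begin{enumerate}
\item Evolve the modes \eqref{modes} as test fields from $t_0$ to $t=0$, on the extension \eqref{ext} of $g^{[n-1]}$.
\item Solve the constraints of \eqref{finite} for a small $h$, using these mode data.
\item Evolve \eqref{finite} on $\D$, and call the result $(g^{[n]},\phi^{[n]})$.
\end{enumerate}
The only inputs are the classical solution and the fixed choices $g_*$, $E$, $Q$ and $\mu$.

{\bf Results~}
We first consider the mode sum on a prescribed spacetime.

\medskip\noindent{\bf Theorem 1.} {\it Fix a bounded family of admissible metrics and a compact region. For all $s$ and $p$ there is a constant $C$ such that, on that region, for every metric in the family and every $N$,}
\begin{equation}
\big\|T^N[g]-T^{\rm ren}[g]\big\|_{C^s}\le C\,N^{-p}.
\end{equation}

The scheme itself does not depend on $s$, $p$, the metric or the region. In the proof we may take $N$, and hence $I$, as large as we like for given $s$ and $p$. We bound in turn the errors from the regulator masses, the momentum cutoff and the discrete sums.

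All three bounds use one energy estimate. Let $\|u\|_s=\|(1+\lambda-\nabla^2)^{s/2}u\|_{L^2(\mathbb R^3)}$. If $(\Box-\lambda)u=S$, then for every real $s$, on a bounded time interval,
\begin{equation}\label{energy}
\|u(t)\|_s+\|\dot u(t)\|_{s-1}\lesssim\|u(t')\|_s+\|\dot u(t')\|_{s-1}+\int_{t'}^t\|S\|_{s-1},
\end{equation}
uniformly in $\lambda\ge0$ and in the family. This is the usual estimate for the massless wave equation of the 5D metric $g+d\zeta^2$, Fourier transformed in $\zeta$, with $\lambda$ the squared momentum in that direction. By finite propagation speed and Sobolev embedding, it bounds the $C^s$ norm of a solution on a compact set by finitely many derivatives of the data and source on a compact set, times a fixed power of $1+\lambda$. For functions of two points we apply it in each argument in turn.

\medskip{\it (i) Regulator masses.}
We derive \eqref{DS} for $\lambda\ge1$, in $C^s$ and uniformly in the family, by keeping track of the mass in the argument of \cite{FSW}. Let $a_j(x,x')$ be the massless DeWitt coefficients, which are symmetric \cite{Mor}. For a large integer $J$ put
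\begin{equation}
D=\sum_{j=0}^Ja_jZ_j,\qquad Z_j=\frac{(2\lambda)^{1-j}}{8\pi^2}\,{\rm Re}\big[z^{j-1}K_{j-1}(z)\big],\qquad z=\sqrt{2\lambda\sigma},
\end{equation}
with the Wightman prescription at $\sigma=0$. Here $Z_0$ is the flat two-point function. The transport equations for the $a_j$ give, in either argument \cite{DW,DF},
\begin{equation}\label{source}
(\Box-\lambda)D=(\Box a_J)Z_J .
\end{equation}
We have $\partial_\sigma Z_j=-Z_{j-1}/2$. Also $|z^\nu K_\nu(z)|\lesssim(1+|z|)^\nu$ for $\nu\ge1$ and $z$ positive or imaginary. The right side of \eqref{source} is therefore $O(\lambda^{-(J-s-1)/2})$ in $C^s$, for $s\le J-2$.

Choose a cutoff $\chi(\mathbf y-\mathbf y')$ that equals one for $|\mathbf y-\mathbf y'|\le d$ and vanishes for $|\mathbf y-\mathbf y'|\ge2d$. Take $d$ small, and then $\tau$ small. On the strip $|t-t'|\le\tau$, pairs in the support of $\chi$ then lie in convex normal neighbourhoods, and $\sigma$ has a positive lower bound wherever $\chi$ varies. Both $d$ and $\tau$ can be chosen uniformly in the family.

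On this strip define $Y=W_\lambda-\chi D$. Where $\chi$ varies, $D$ and its derivatives are exponentially small in $\sqrt\lambda$. Hence $(\Box-\lambda)Y$ obeys the same bound as \eqref{source}, in either argument. In the flat past $Y=(1-\chi)Z_0$, so the Cauchy data of $Y$ at $t=t'=t_0$ are exponentially small as well.

Now apply \eqref{energy} on the square $[t_0,t_0+\tau]^2$, then on $[t_0+\tau,t_0+2\tau]^2$, and so on. Finitely many squares reach any given time. Each costs a number of derivatives and a power of $\lambda$ that do not depend on $J$. For $J$ large enough we conclude that $Y=O(\lambda^{-p-1})$ in $C^{s+2}$, so $\T_\lambda[Y]=O(\lambda^{-p})$ in $C^s$.

It remains to evaluate $\T_\lambda[D-H_\lambda]$. The series for $K_{j-1}$ gives
\begin{equation}
Z_j=\frac{\delta_{j0}}{8\pi^2\sigma}+\lambda^{1-j}\Big[f_j(\lambda\sigma)+\tilde f_j(\lambda\sigma)\log(\lambda|\sigma|)\Big],
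\end{equation}
where $f_j$ and $\tilde f_j$ are entire and $\tilde f_j$ vanishes to order $j-1$ at the origin for $j\ge1$. The terms of $D$ containing $1/\sigma$ or $\log|\sigma|$ are those of $H_\lambda$, up to $O(\sigma^4\log|\sigma|)$ \cite{DF}. Of the other terms, only those of order $\sigma^0$ and $\sigma^1$ survive in $\T_\lambda$. They give local curvature tensors multiplying $\lambda^j$ with $j\le2$, or $\lambda^j\log\lambda$ with $0\le j\le2$. This proves \eqref{DS}. Each coefficient is conserved because $T^H_\lambda$ is conserved for every $\lambda$.

The same steps apply at $\lambda=0$ with a high order Hadamard parametrix in place of $D$. The source of $Y$ is then as differentiable as we wish, jointly in $x$, $x'$ and any parameters in the metric. This gives the smoothness of $T^{\rm ren}$ stated after \eqref{Tren}.

We now insert \eqref{DS} for every regulator. The rules \eqref{rule1} and \eqref{rule2} remove all its terms except $A_0$ and $B_0$, and \eqref{wbound} bounds the remainder. Comparison with \eqref{Tren} gives
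\begin{equation}\label{step1}
\sum_ic_iT^H_{\lambda_i}=T^{\rm ren}+O\big(M^{-2p}\log M\big).
\end{equation}

\medskip{\it (ii) Momentum cutoff.}
Let $e_{\mathbf k}$ be the solution with data $(1,-i\omega)e^{i\mathbf k\cdot\mathbf y}$ at $t_0$. By the addition theorem for spherical waves,
\begin{equation}\label{plane}
W_\lambda={\rm Re}\int\frac{d^3k}{2(2\pi)^3\omega}\,e_{\mathbf k}(x)\,e_{\mathbf k}(x')^*,
\end{equation}
and the equality with the spherical expansion holds for each $k=|\mathbf k|$. Take $k\ge1$. We multiply the data by a fixed smooth cutoff that equals one on the causal past of our region. The Fourier transform of the truncated plane wave decays rapidly away from $\mathbf k$, so its norm $\|\cdot\|_s$ is $O(\omega^s)$ for every real $s$.

The mass derivatives $e^{(j)}=\partial_\lambda^je_{\mathbf k}$ satisfy $(\Box-\lambda)e^{(j)}=je^{(j-1)}$. For $j\ge1$ their initial value vanishes, and their initial velocity carries the factor $\partial_\lambda^j\omega=O(\omega^{1-2j})$. Induction on $j$ in \eqref{energy} gives
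\begin{equation}
\|e^{(j)}\|_s+\|\dot e^{(j)}\|_{s-1}\lesssim\omega^{s-j}\qquad\text{for all real }s .
\end{equation}
Higher time derivatives are found from the wave equation. By Sobolev embedding, any spacetime derivative of order $n$ of $e^{(j)}$ is then $O(\omega^{n+2-j})$ pointwise.

Consider the integrand $\mathcal F_{\mathbf k}(\lambda)=\omega^{-1}\T_\lambda[{\rm Re}\,e_{\mathbf k}e_{\mathbf k}^*]$. Since $\lambda\le\omega^2$, for $q>s+8$ we obtain
\begin{equation}
\|\partial_\lambda^q\mathcal F_{\mathbf k}\|_{C^s}\lesssim\omega^{s+5-q}\le k^{s+5-q}\qquad\text{for all }\lambda\ge0 .
\end{equation}
When $I\ge q$, the rules \eqref{rule1} make the sum over all fields annihilate the Taylor polynomial of $\mathcal F_{\mathbf k}$ of degree $q-1$ at $\lambda=0$. Using \eqref{wbound} for the Taylor remainder,
\begin{equation}\label{step2}
\int_{k>\km}\!d^3k\,\Big\|\sum_ic_i\mathcal F_{\mathbf k}(\lambda_i)\Big\|_{C^s}\lesssim M^{2q}\,\km^{\,s+8-q}\log M=M^{3s+24-q}\log M .
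\end{equation}

The same estimates hold before the two points are brought together. They show that the momentum integrals for $\sum c_iW_{\lambda_i}$ and $\sum c_i\lambda_iW_{\lambda_i}$ converge in $C^2$ and $C^0$ respectively. The subtractions in \eqref{TH} are polynomial in $\lambda$ of degree at most five, so they cancel in the sum over fields. Hence $\sum c_iT^H_{\lambda_i}$ equals the momentum integral of $\sum c_i\mathcal F_{\mathbf k}(\lambda_i)$ with the measure in \eqref{plane}. Cutting this integral off at $\km$ costs at most \eqref{step2}, where $q$ is arbitrary.

\medskip{\it (iii) Discrete sums.}
For each field, the two-point function cut off at $\km$ and its discrete version in \eqref{TN} are smooth solutions in both arguments. It suffices to compare their Cauchy data at $t_0$, for $\mathbf y$ and $\mathbf y'$ in a fixed ball of radius $R'$. The mixed data $\partial_tW$ and $\partial_{t'}W$ vanish for both. After summing over all $l$, the data $W$ and $\partial_t\partial_{t'}W$ are
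\begin{equation}\label{flat}
\frac1{4\pi^2}\int_0^{\km}\!dk\,k^2\omega^{\mp1}j_0\big(k|\mathbf y-\mathbf y'|\big).
\end{equation}

Consider the ellipse in the complex $k$ plane with foci $0$ and $\km$ and semi-minor axis $1/2$. The integrand is analytic inside it. For the regulators this is because ${\rm Re}(k^2+\lambda)\ge3/4$ there, and for the physical field it is because $\omega=k$. The integrand and each of its derivatives in $\mathbf y,\mathbf y'$ are bounded on the ellipse by a power of $M$.

If a function is analytic and bounded by one inside the Bernstein ellipse of parameter $\rho$, the error of $N$-point Gauss quadrature on $[-1,1]$ is $O(\rho^{-2N}/(1-\rho^{-2}))$ \cite{Tre}. Here $\rho\ge1+1/\km$. The quadrature error in \eqref{flat} is therefore at most a power of $M$ times $e^{-N/\km}=e^{-M}$.

For the omitted terms with $l>N$ and $r\le2R'$ we have
\begin{equation}
|j_l(kr)|\le\frac{(kr)^l}{(2l+1)!!}\le\Big(\frac{eR'}M\Big)^l,\qquad\sum_mY_{lm}^2=\frac{2l+1}{4\pi}.
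\end{equation}
Interior estimates for the Helmholtz equation show that derivatives on $r\le R'$ cost only powers of $\km$. The sum of these terms is thus smaller than any power of $1/M$. Evolving the data with \eqref{energy} and summing over the fields costs a further fixed power of $M$. Together with \eqref{step1} and \eqref{step2}, this proves Theorem 1. \hfill$\square$

\medskip
We now include the backreaction.

\medskip\noindent{\bf Theorem 2.} {\it Fix the classical solution on $\D$, and integers $n\ge1$ and $s\ge2$. There are positive constants $b$, $c$ and $N_0$ with the following property. Whenever $N\ge N_0$ and $\hbar N^b\le c$, the first $n$ passes exist on all of $\D$ and solve \eqref{finite} exactly, including the constraints. For every $p$ there is a constant $C_p$, independent of $\hbar$ and $N$, such that}
\begin{equation}\label{main}
\Big\|g^{[n]}-\sum_{j=0}^n\hbar^jg_j\Big\|_{C^s(\D)}+\Big\|\phi^{[n]}-\sum_{j=0}^n\hbar^j\phi_j\Big\|_{C^s(\D)}\le C_p\,\hbar\Big[(\hbar N^b)^n+N^{-p}\Big].
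\end{equation}

{\it Proof.} Write $\bar g$, $\bar\phi$ and $\bar h$ for the series \eqref{series} truncated after $\hbar^n$. For small $\hbar$, the extensions of $\bar g$ form a bounded family. Let $\Psi=(\Psi_A)$ list the real and imaginary parts of all the functions $(\hbar|c_i|w_a)^{1/2}u^{\lambda_i}_{k_alm}$. The trace-reversed quantum source is then
\begin{equation}\label{quad}
\sum_A\pm\Big(\partial_\mu\Psi_A\partial_\nu\Psi_A+\tfrac12\lambda_A\Psi_A^2\,g_{\mu\nu}\Big),
\end{equation}
with the signs of the $c_i$. Let $\bar\Psi$ be this list for the extension of $\bar g$. The triple $(\bar g,\bar\phi,\bar\Psi)$ solves the mode equations exactly. By Theorem 1, it satisfies the other reduced equations of \eqref{finite}, the constraints, and the initial conditions determined by $\bar h$, with errors in every $C^s$ of order
\begin{equation}
\epsilon=\hbar\,(\hbar^n+N^{-p}).
\end{equation}

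We need a stability estimate that is uniform in the number of modes and in their masses. Fix an integer $\nu\ge5$. On a slice, let $|g|_\nu$ and $|\phi|_\nu$ be the $L^2$ norms of all spacetime derivatives up to order $\nu$, and let
\begin{equation}
|\Psi|_\nu^2=\sum_A\sum_{|\alpha|+j\le\nu}(1+\lambda_A)^j\,\|\partial^\alpha\Psi_A\|_{L^2}^2 .
\end{equation}
By the Sobolev product estimate and the Cauchy-Schwarz inequality in $A$, the expression \eqref{quad} is a bounded quadratic form from this norm to $|\cdot|_{\nu-1}$. Its bound does not depend on $N$.

The number of modes, their frequencies and their weights are all bounded by powers of $N$. By \eqref{energy}, we can therefore choose $b>0$ so that, for large $N$,
\begin{equation}
|\bar\Psi|_{\nu+2}\le\theta,\qquad\theta^2\equiv\hbar N^b\le c ,
\end{equation}
both on $\D$ and on the compact region where the modes are prepared. Suppose that the previous pass differs from $\bar g$ by a small amount $\delta$ in $C^{\nu+2}(\D)$. We follow the three steps of the next pass.

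In step 1, the difference $\Psi-\bar\Psi$ has zero data at $t_0$. It solves the Klein-Gordon equation with a source given by the difference of the two wave operators acting on $\bar\Psi$. By \eqref{energy}, its data on $B$ are $O(\theta\delta)$ in the weighted norm.

In step 2, Eq.~\eqref{con} puts the constraints in the form $h=O(h^2)+\mathcal S(h,\Psi)$, where $\mathcal S$ is smooth in $h$ and quadratic in the mode data. For small $c$ the right side is a contraction on a small ball in $H^{\nu-2}(B)$. There is thus a unique small solution, and
\begin{equation}
\|h-\bar h\|_{H^{\nu-2}}\lesssim\epsilon+\theta^2\delta .
\end{equation}

In step 3 we have a finite system of quasilinear wave equations. Its solution exists for as long as the norms above remain bounded and $g$ remains close to $g_0$ \cite{CB}. Define
\begin{equation}
\mathcal E(t)=|g-\bar g|_\nu+|\phi-\bar\phi|_\nu+\theta\,|\Psi-\bar\Psi|_\nu .
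\end{equation}
The equations express higher time derivatives on $B$ in terms of the data, with each factor of $\lambda_A$ counting as two derivatives. Steps 1 and 2 therefore give $\mathcal E(0)\lesssim\epsilon+\theta^2\delta$.

Assume provisionally that $\mathcal E\le\theta^2$, so that $|\Psi|_\nu\le2\theta$. Subtracting the equations of the two triples, we find that $g-\bar g$ and $\phi-\bar\phi$ obey wave equations on the metric $g$. Their sources are $O(\mathcal E+\epsilon)$ in $|\cdot|_{\nu-1}$, where the bound on \eqref{quad} has been used. For the modes,
\begin{equation}
(\Box_g-\lambda_A)(\Psi_A-\bar\Psi_A)=(\Box_{\bar g}-\Box_g)\bar\Psi_A ,
\end{equation}
and the right side is $O(\theta\,|g-\bar g|_\nu)$ in the weighted norm of order $\nu-1$.

We commute these equations with derivatives and apply the usual positive energy to each field separately, so the signs in \eqref{quad} play no role. The mass terms commute with all derivatives and are part of the energy, so no constant depends on $\lambda_A$. The flux through the spacelike lateral boundary has the favourable sign. The result is
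\begin{equation}
\mathcal E(t)\lesssim\mathcal E(0)+\epsilon+\int_0^t\mathcal E ,
\end{equation}
and Gr\"onwall's inequality gives
\begin{equation}\label{rec}
\sup_t\mathcal E\lesssim\epsilon+\theta^2\delta .
\end{equation}

Taking $p=0$ shows that $\epsilon\lesssim\theta^2N^{-b}$. For large $N_0$ and small $\delta$, the bound \eqref{rec} is then below $\theta^2/2$. This justifies the provisional assumption, with thresholds independent of $p$, and the solution exists on all of $\D$. Its source is exactly conserved and its data satisfy the constraints, so it solves the full Einstein equations.

Finally, $\mathcal E$ controls the $C^{\nu-2}$ norms, so each pass loses four derivatives. We start from $\nu=s+4n$ and take the largest $b$ that occurs. The errors of successive passes obey $\delta_j\lesssim\epsilon+\theta^2\delta_{j-1}$, with $\delta_0\lesssim\hbar$, and remain small if $c$ is small. Hence $\delta_n\lesssim\epsilon+\hbar\theta^{2n}$, which is \eqref{main}. \hfill$\square$

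\medskip
To see what \eqref{main} costs, take $N=\lceil\hbar^{-a}\rceil$ with any $0<a<1/(bn)$, and then take $p$ large. The error is $O(\hbar^{n+1-abn})=o(\hbar^n)$. Thus $n$ passes give every coefficient up to $\hbar^n$, with a number of modes that grows as an arbitrarily small power of $1/\hbar$. A single pass already gives the complete one-loop backreaction.

If the classical solution is spherically symmetric, we can average $g_*$, $E$ and $Q$ over rotations. By uniqueness, every pass is then spherically symmetric. The sum over $m$ is done analytically as in \cite{BSZ1}, leaving $O(N^2\log N)$ radial mode functions.

Theorem 2 covers the formation of a black hole, as detected by its trapped surfaces. The null expansions of a surface depend continuously on the metric in $C^1$. Suppose that the centred spheres in $B$ are classically untrapped and that $\D$ contains a trapped sphere. For small $c$, the same is then true of the solution of \eqref{finite}. On a slice where the classical outgoing expansion has a simple zero, the implicit function theorem shows that the position and area of the apparent horizon are computed with the accuracy \eqref{main}.

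An elementary example that meets these hypotheses is
\begin{equation}
g_0=\cos2t\,\big(-dt^2+dr^2+\sin^2r\,d\Omega^2\big),\qquad\partial_t\phi_0=\frac{\sqrt6}{\cos2t},
\end{equation}
with $\phi_0$ independent of position, $R=2\pi/5$, $v=5/4$ and $t_1=\pi/5$. Its spheres are trapped precisely when $r>\pi/2-2t$. This never happens on $B$, and it happens for $\pi/10<r\le3\pi/20$ on the last slice. The theorem applies equally to inhomogeneous collapse, such as that of smooth scalar wave packets.

{\bf Summary~}
We have turned the mode-function approach to quantum collapse into a convergent method. The explicit weights \eqref{P} give a finite, exactly conserved source that needs no counterterms and approaches the renormalized stress-energy tensor faster than any power of the number of modes. The coupled second order system preserves the constraints, continues past the formation of trapped surfaces, and reproduces the semiclassical expansion to any order with the error bound \eqref{main}. Neither result requires symmetry.

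The limits of these results are as follows. Theorem 2 concerns the expansion in $\hbar$, and does not assert that $N\to\infty$ gives an exact solution of \eqref{SEE} at fixed $\hbar$. Its constants depend on $\D$, so it does not reach the evaporation time. Of the two curvature-squared renormalization constants, one is set freely by $\mu$ and the other has its DeWitt-Schwinger value. The mode functions are treated as continuum fields, so the error of the spacetime lattice must be controlled separately. We have not optimized the exponent $b$ or the relation $\km=M^3$, and the efficiency of the scheme at moderate $N$ remains to be tested numerically.

\end{document}
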